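# A short proof of the Tanaka–Takemura consistency theorem for location–scale mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tanaka and Takemura proved that the maximum likelihood estimator in a finite location–scale mixture is strongly consistent when the scales are bounded below by $c_n=c_0\exp(-n^d)$, $0<d<1$. We give a short, self-contained proof. The unboundedness of the likelihood is handled by one application of Markov's inequality, after replacing the centre of each component by the nearest observation. The rest is Wald's compactness argument. The proof needs weaker hypotheses, allows more components than necessary, and works whenever $\log(1/c_n)=o(n)$. It also gives the exact exponential rate at which consistency breaks down.

## 1. Introduction

Let $g_1,\dots,g_M$ be probability densities on $\mathbb R$, and let $\Delta$ be the simplex of weights $(\alpha_1,\dots,\alpha_M)$. For $\theta$ in $\Theta=\Delta\times(\mathbb R\times(0,\infty))^M$ put
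$$
f_\theta(x)=\sum_{m=1}^M\frac{\alpha_m}{\sigma_m}\,g_m\Big(\frac{x-\mu_m}{\sigma_m}\Big).
$$
Let $X,X_1,X_2,\dots$ be independent with density $f_0=f_{\theta_0}$, and let
$$
\ell_n(\theta)=\frac1n\sum_{i=1}^n\log f_\theta(X_i).
$$
For $M\ge2$ this function is typically unbounded, because a component can collapse onto an observation. It is therefore maximized over
$$
\Theta_n=\{\theta\in\Theta:\ \sigma_m\ge c_n\text{ for all }m\}.
$$
Write $\Theta(\theta)$ for the set of parameters giving the same distribution as $\theta$, and $\Theta_0=\Theta(\theta_0)$. The distance between two sets is the infimum of the Euclidean distances between their points.

### Previous results

**Theorem (Tanaka and Takemura [10, Theorem 2]).** *Assume:*

- **(A1)** *$g_m(x)\le\min(v_0,v_1|x|^{-\beta})$ for all $m$, for some $v_0,v_1>0$ and $\beta>1$;*
- **(A2)** *the suprema of $f_\theta(x)$ over small balls of parameters are measurable in $x$;*
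- **(A3)** *for each $\theta$ and almost every $x$, the map $\theta'\mapsto f_{\theta'}(x)$ is continuous at $\theta$;*
- **(A4)** *$E|\log f_0(X)|<\infty$.*

*Assume also that $f_0$ is not a mixture of fewer than $M$ components. Let $c_n=c_0\exp(-n^d)$ with $c_0>0$ and $0<d<1$, and let $\hat\theta_n$ maximize $\ell_n$ over $\Theta_n$. Then $\operatorname{dist}(\Theta(\hat\theta_n),\Theta_0)\to0$ almost surely.*

Their proof extends their treatment of uniform mixtures [9]. In its full version it takes twelve lemmas and an auxiliary theorem. It bounds the mixture by step functions, controls the sample extremes, partitions the parameter space repeatedly, and counts observations in grids of short intervals at many scales.

I know of no other proof of the theorem in this generality. Tanaka's extension to penalized estimators [8] uses it as a lemma. The simplest related proof I know is Chen's [1], which streamlines the argument of Chen, Tan and Zhang [2] for penalized *normal* mixtures. It still needs a concentration inequality for the number of observations in short intervals, and a case analysis according to which scales are small. Liu, Li, Liu and Pu [4] also count observations in short intervals, for general components with one common scale.

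### What is new

We assume only the following.

> **(H)** Each $g_m$ is bounded, is continuous at almost every point, and satisfies $|x|g_m(x)\to0$ as $|x|\to\infty$. Also $E|\log f_0(X)|<\infty$.

This follows from (A1), (A3) and (A4). For the continuity, apply (A3) at $\alpha_m=1$, $\mu_m=0$, $\sigma_m=1$, and vary only $\mu_m$.

Write $\log^+t=\max(\log t,0)$ and set
$$
\rho(\theta)=\operatorname{dist}(\theta,\Theta_0)+\|f_\theta-f_0\|_1,
\qquad
p(\theta)=\sum_{m=1}^M\log^+\frac1{\sigma_m}.
$$
Throughout, *eventually* means "with probability one, for all sufficiently large $n$".

**Theorem 1.** *Assume (H). For every $\varepsilon>0$ there is $\delta>0$ such that, eventually,*
$$
\ell_n(\theta)\le\ell_n(\theta_0)-\delta+\frac{p(\theta)}n
\qquad\text{for all }\theta\in\Theta\text{ with }\rho(\theta)\ge\varepsilon .
$$

**Corollary 2.** *Assume (H), $c_n\to0$ and $\log(1/c_n)=o(n)$. If $\hat\theta_n\in\Theta_n$ and $\ell_n(\hat\theta_n)\ge\ell_n(\theta_0)-o(1)$ almost surely, then $\rho(\hat\theta_n)\to0$ almost surely.*

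*Proof.* On $\Theta_n$ we have $p\le M\log^+(1/c_n)=o(n)$. Apply Theorem 1 with $\varepsilon=1,\frac12,\frac13,\dots$ ∎

Since $\theta_0\in\Theta_n$ for large $n$, the corollary applies to every maximizer over $\Theta_n$. Moreover $\operatorname{dist}(\Theta(\theta),\Theta_0)\le\rho(\theta)$. So Corollary 2 contains the Tanaka–Takemura theorem, together with their corollary on $L^1$ consistency.

The main contribution is the proof, which is complete in Section 2. It uses no interval counts, no grids, no bounds on sample extremes and no separate theorem about mixtures with fewer components. Its only outside tools are the strong law of large numbers, Markov's inequality, the Borel–Cantelli lemma, monotone convergence and Scheffé's lemma. Section 3, which is not needed for the theorem, finds the exact threshold for $c_n$.

The compactness argument is that of Wald [11] and Kiefer and Wolfowitz [3]. Consistency up to non-identifiability goes back to Redner [6]. The intuition that a collapsing component profits from only one observation is stated in [8]. Omitting observations has been used to define modified likelihoods: Podgórski and Wallin [5] omit the one nearest to a location parameter, and Seo and Kim [7] omit the most influential ones in a mixture. Here the nearest observation is used to bound the ordinary likelihood.

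## 2. Proof of Theorem 1

By (H) there is a constant $C$ with $g_m(z)\le C/\max(1,|z|)$ for all $m$ and $z$. Hence
$$
\frac1\sigma\,g_m\Big(\frac{x-\mu}\sigma\Big)\le\frac{C}{\max(\sigma,|x-\mu|)}. \tag{1}
$$
In particular $u=\sup f_0$ is finite.

### The nearest observation

**Lemma 3.** *Fix $r>0$. Eventually, for all $\mu\in\mathbb R$ and $\sigma>0$,*
$$
\sum_{i=1}^n\log^+\frac{r}{\max(\sigma,|X_i-\mu|)}\le\log^+\frac r\sigma+10urn .
$$

*Proof.* Put $w(t)=\max\big(1,\sqrt{2r/|t|}\,\big)$ and $W_j=\prod_{i\le n,\ i\ne j}w(X_i-X_j)$. Since $\int(w-1)\,dt=4r$, conditioning on $X_j$ gives
$$
EW_j\le(1+4ur)^{n-1}\le e^{4urn}.
$$
By Markov's inequality, $P(\max_{j\le n}W_j>e^{5urn})\le ne^{-urn}$. This is summable, so eventually $\max_{j\le n}W_j\le e^{5urn}$.

Given $\mu$, let $X_j$ be an observation nearest to it. The $j$th term of the sum is at most $\log^+(r/\sigma)$. For $i\ne j$ we have $|X_i-X_j|\le2|X_i-\mu|$, so the other terms total at most $2\log W_j\le10urn$. ∎

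### Wald's argument

The space $\bar\Theta=\Delta\times([-\infty,\infty]\times[0,\infty])^M$ is compact and metrizable, and $\Theta$ is dense in it. Call component $m$ of $\tau\in\bar\Theta$ *degenerate* if $(\mu_m,\sigma_m)\notin\mathbb R\times(0,\infty)$. Define $f_\tau$ by omitting the degenerate components from the mixture. Then $f_\tau$ is bounded and $\int f_\tau\le1$.

For each $\tau\in\bar\Theta$ and almost every $x$,
$$
f_\theta(x)\to f_\tau(x)\qquad\text{as }\theta\to\tau,\ \theta\in\Theta. \tag{2}
$$
Indeed, the nondegenerate components converge because $g_m$ is continuous almost everywhere. A component with $\sigma\to\infty$ or $|\mu|\to\infty$ tends to $0$ by (1). If $\sigma\to0$ and $\mu$ has a finite limit other than $x$, put $z=(x-\mu)/\sigma$. Then $|z|\to\infty$, and $g_m(z)/\sigma=|z|g_m(z)/|x-\mu|\to0$.

Put
$$
L(\tau)=E\log f_\tau(X)\in[-\infty,\infty),\qquad L_0=L(\theta_0)\in\mathbb R,\qquad T=\{\tau\in\bar\Theta:f_\tau=f_0\text{ a.e.}\}.
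$$
Since $\log t\le t-1$, we have $L(\tau)-L_0\le\int_{\{f_0>0\}}f_\tau-1\le0$. Equality throughout forces $f_\tau=f_0$ almost everywhere. Thus
$$
L(\tau)<L_0\qquad\text{for }\tau\notin T. \tag{3}
$$

**Lemma 4.** *Let $\tau\in\bar\Theta$ and let $b>L(\tau)$ be real. Then $\tau$ has an open neighbourhood $U$ such that, eventually,*
$$
\ell_n(\theta)\le b+p(\theta)/n\qquad\text{for all }\theta\in U\cap\Theta .
$$

*Proof.* Choose $r\in(0,1]$ with $L(\tau)<b-10Mur$, and put $K=C/r$. Let $U_k$ be the open ball of radius $1/k$ about $\tau$ in a metric for $\bar\Theta$, and let
$$
F_k(x)=\sup_{\theta\in U_k\cap\Theta}\min(f_\theta(x),K).
$$
Each set $\{F_k>t\}$ is open, since a small shift of $x$ can be matched by the same shift of all the locations. So $F_k$ is measurable. By (2), $F_k$ decreases to $\min(f_\tau,K)$ almost everywhere. By monotone convergence we can therefore fix $k$ with
$$
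E\log F_k(X)<b-10Mur .
$$
Take $U=U_k$. We have $\log f_\theta=\log\min(f_\theta,K)+\log^+(f_\theta/K)$, and a mixture is at most its largest component density. So for $\theta\in U\cap\Theta$, (1) gives
$$
\log f_\theta(x)\le\log F_k(x)+\sum_{m=1}^M\log^+\frac r{\max(\sigma_m,|x-\mu_m|)} .
$$
Average this over $x=X_1,\dots,X_n$. By the strong law, which applies because $\log F_k$ is bounded above, the first average is eventually below $b-10Mur$. By Lemma 3 and $r\le1$, the rest is eventually at most $p(\theta)/n+10Mur$, for all $\theta$ at once. ∎

*Proof of Theorem 1.* Let $S\subset\bar\Theta$ be compact and disjoint from $T$. By (3), Lemma 4 applies at each point of $S$ with some $b<L_0$. Finitely many of the resulting neighbourhoods cover $S$. Hence there is $\delta>0$ such that, eventually,
$$
\ell_n(\theta)\le L_0-2\delta+p(\theta)/n\qquad\text{for all }\theta\in S\cap\Theta. \tag{4}
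$$
Also $\ell_n(\theta_0)\ge L_0-\delta$ eventually, by the strong law.

It remains to check that $S_\varepsilon$, the closure of $\{\theta\in\Theta:\rho(\theta)\ge\varepsilon\}$ in $\bar\Theta$, is disjoint from $T$. Suppose that $\theta^k\in\Theta$ and $\theta^k\to\tau\in T$. By (2) and Scheffé's lemma, $\|f_{\theta^k}-f_0\|_1\to0$. Since $\int f_\tau=1$, the degenerate components of $\tau$ have weight zero. Giving them the locations and scales they have in $\theta^k$ turns $\tau$ into a point of $\Theta_0$ whose Euclidean distance from $\theta^k$ tends to $0$. Thus $\rho(\theta^k)\to0$ for every such sequence, and so $\tau\notin S_\varepsilon$. ∎

This completes the proof of the Tanaka–Takemura theorem.

Theorem 1 also gives strong consistency of penalized estimators. It applies to any maximizer of $n\ell_n-q_n$ over $\Theta$, provided that $q_n\ge p-o(n)$ uniformly on $\Theta$ and $q_n(\theta_0)=o(n)$.

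## 3. A supplement: the exact threshold

Tanaka and Takemura remark that consistency fails when $c_n$ decreases faster than $e^{-n}$. Lemma 4 locates the transition exactly. It occurs at an exponential rate whose constant depends on $f_0$.

Let $M_0$ be the least number of nonzero weights of a point of $\Theta_0$. For $1\le j\le M$ let
$$
D_j=\inf\{L_0-L(\theta):\ \theta\in\Theta\text{ has at most }j\text{ nonzero weights}\}.
$$
This is the Kullback–Leibler distance from $f_0$ to the mixtures with $j$ components. Put $D_0=\infty$ and
$$
a^*=\min_{1\le j<M_0}\frac{D_j}{M_0-j},
$$
with $a^*=\infty$ if $M_0=1$.

**Theorem 5.** *Assume (H). Then $a^*>0$. Suppose that $n^{-1}\log(1/c_n)\to a\in(0,\infty)$, and that $\hat\theta_n\in\Theta_n$ maximizes $\ell_n$ over $\Theta_n$ up to $o(1)$.*

1. *If $a<a^*$, then $\rho(\hat\theta_n)\to0$ almost surely.*
2. *If $a>a^*$, then almost surely both $\|f_{\hat\theta_n}-f_0\|_1$ and $\operatorname{dist}(\Theta(\hat\theta_n),\Theta_0)$ have positive lower limit.*

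*Proof.* Let $N(\tau)$ be the number of nondegenerate components of $\tau$. Unless $f_\tau=0$, normalizing it gives a mixture of those components. Hence
$$
L(\tau)\le L_0-D_{N(\tau)}, \tag{5}
$$
and each $\tau\in T$ has at least $M_0$ nondegenerate components of nonzero weight.

*Positivity of $a^*$.* For $1\le j<M_0$, the set $S$ of points of $\bar\Theta$ with at most $j$ nonzero weights is compact and disjoint from $T$. Let $n\to\infty$ in (4) for each fixed $\theta\in S\cap\Theta$. The strong law gives $D_j\ge2\delta>0$.

*A lower bound for the maximum.* Put $V^*=\max_{1\le j\le M}\{L_0-D_j+(M-j)a\}$. We claim that almost surely
$$
\liminf_n\ell_n(\hat\theta_n)\ge V^*. \tag{6}
$$
Take $\theta\in\Theta$ with at most $j$ nonzero weights and $L(\theta)>-\infty$. Put $k=M-j$. Choose distinct components $m_1,\dots,m_k$ of weight zero, and points $z_i$ with $g_{m_i}(z_i)>0$. Give component $m_i$ weight $1/n$, scale $c_n$ and location $X_i-c_nz_i$. Multiply the other weights by $1-k/n$.

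For large $n$ the new parameter lies in $\Theta_n$. Its density is at least $g_{m_i}(z_i)/(nc_n)$ at $X_i$ for $i\le k$, and at least $(1-k/n)f_\theta$ everywhere. So $\liminf_n\ell_n(\hat\theta_n)\ge L(\theta)+ka$ almost surely. Countably many choices of $\theta$ give (6).

*Limit points.* Put $V(\tau)=L(\tau)+(M-N(\tau))a$, and suppose that $V(\tau)<V^*$. Choose $b>L(\tau)$ with $b+(M-N(\tau))a<V^*$, and take $U$ from Lemma 4. Shrink $U$ so that, on it, the scales of the components that are nondegenerate at $\tau$ are bounded away from zero. On $U\cap\Theta_n$ we then have
$$
p\le(M-N(\tau))\log^+(1/c_n)+O(1).
$$
By Lemma 4 and (6), eventually $\hat\theta_n\notin U$. Since $\bar\Theta$ is second countable, countably many such open sets cover $\{V<V^*\}$. Thus, almost surely, every limit point $\tau$ of $(\hat\theta_n)$ in $\bar\Theta$ satisfies $V(\tau)\ge V^*$.

Put $V_0=L_0+(M-M_0)a$. Since $D_{M_0}=0$, we have $V_0\le V^*$.

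*Part 1.* Let $a<a^*$ and $\tau\notin T$. Then $V(\tau)<V_0$: use (3) if $N(\tau)\ge M_0$, and (5) if $N(\tau)<M_0$. So every limit point lies in $T$. Each compact set $S_\varepsilon$ is therefore visited only finitely often.

*Part 2.* Let $a>a^*$. Then $V^*>V_0\ge V(\tau)$ for all $\tau\in T$, so no limit point lies in $T$. By (2) and compactness, no subsequence of $f_{\hat\theta_n}$ converges to $f_0$ almost everywhere. Hence none converges to $f_0$ in $L^1$.

Finally, suppose that along a subsequence there were $\theta_n\in\Theta(\hat\theta_n)$ and $\theta_n'\in\Theta_0$ with $|\theta_n-\theta_n'|\to0$. Along a further subsequence both would converge to the same $\tau\in\bar\Theta$. Then (2) would give $f_{\hat\theta_n}\to f_\tau=f_0$ almost everywhere, which we have just excluded. ∎

**Example.** Take two normal components and $f_0=\frac12N(-t,1)+\frac12N(t,1)$ with $t>0$. Then $M_0=2$ and $a^*=D_1=\frac12\log(2\pi e(1+t^2))+L_0$. The entropy $-L_0$ exceeds $\frac12\log(2\pi e)$ by an amount between $0$ and $\log2$. Therefore
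$$
\tfrac12\log(1+t^2)-\log2\le a^*\le\tfrac12\log(1+t^2).
$$
For any fixed $a>0$, the bound $c_n=e^{-an}$ gives consistency when $t$ is large and inconsistency when $t$ is small. In particular, $o(n)$ cannot be replaced by $O(n)$ in Corollary 2.

## Appendix: two conventions

**Equality of densities.** In [10], $\Theta(\theta)$ is introduced to identify parameters that designate the same distribution, but the displayed definition asks for equality of densities at every $x$. Tanaka [8] restates the theorem with equality almost everywhere, which is the definition used here. The two agree when the $g_m$ are all continuous, or all right-continuous.

In general the pointwise version is false, for a trivial reason. Let $g_1$ be the standard normal density and $g_2=g_1+\mathbf 1_{\{0\}}$. Let $\theta_0$ have equal weights, unit scales and $(\mu_1,\mu_2)=(-1,1)$. Then (A1)–(A4) hold, and maximizers exist by upper semicontinuity. The discontinuity of $f_\theta$ marks $\mu_2$, so the pointwise version would force $\hat\mu_2\to1$ for every maximizer. But fitting the equally distributed sample $(-X_i)$ and negating the fitted locations would then give a maximizer with $\hat\mu_2\to-1$.

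**Null sets.** It does not matter whether "almost every" in (A3) refers to Lebesgue measure or to the law of $X$. Under the second reading, the discontinuity set $Z$ of $g_m$ satisfies $P(X-\mu\in Z)=0$ for every $\mu$. Integrating over $\mu$ shows that $Z$ is Lebesgue null, so (H) still holds.
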